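# Self-Calibrating Spin-Blockade Spectroscopy of Si/SiGe Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a method for measuring the singlet-triplet splitting $\Delta_{\rm SB}$ of a quantum dot at zero magnetic field, with baseband pulses and no gate lever arm. The area between the charge-sensor curves of two spin preparations obeys an exact sum rule. A ratio of two such areas scales a slow exchange-oscillation frequency up to $\Delta_{\rm SB}$, and the lever arm, sensor gain and preparation fidelity cancel. The sum rule holds for any valley-orbit spectrum, including cases where the established midpoint rule returns zero. For unresolved splittings the method needs a number of shots proportional to $\Delta_{\rm SB}^{-2}$. We prove that this scaling is optimal for charge sensing, and that any analysis of the established single-preparation data needs $\Delta_{\rm SB}^{-4}$.

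---

Electron spins in silicon quantum dots now support multi-qubit processors driven entirely by baseband voltage pulses [1,2]. These processors need neither microwaves nor large magnetic fields, so the energies that limit them are best measured without either.

One such energy is $\Delta_{\rm SB}$, the gap between the lowest singlet and the lowest triplet of two electrons in one dot. It sets the bias window for readout by Pauli spin blockade and the thermal error of singlet preparation [3]. It remains a limitation in quantum wells with meV valley splittings, where two-electron orbital excitations hold it to a few hundred $\mu$eV [2].

Building on early charge-sensing work [4], Jones *et al.* measured $\Delta_{\rm SB}$ *in situ* as the distance between the midpoints of the singlet and triplet charge transitions [5]. That distance is a voltage, and the lever arms that converted it to energy had a spread of about 9%. Lever arms are also a primary systematic error in detuning axis pulsed spectroscopy, unless microwaves are added [6]. A recent reservoir-based method gives $98\pm6~\mu$eV, limited by pulse-amplitude calibration [7]. Magnetospectroscopy [8] needs large fields. Exchange oscillations in the doubly occupied dot give the splitting as a frequency, but need picosecond timing [9].

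In this Letter, we show that spin-blockade spectroscopy can supply its own energy scale. We replace the midpoint rule by a sum rule, reference it to sub-GHz exchange oscillations, and find the statistical limits of the old and new methods. The starting identity is the Hellmann-Feynman theorem in the form used for thermodynamic integration [10]. It underlies the familiar link between exchange noise and charge distribution [9], and related Maxwell relations are used to measure dot entropies [11]. To our knowledge, the ratio method, the counterexample to the midpoint rule and the resolution bounds for this measurement are new. The work is theoretical, and all our numbers are evaluations of closed-form expressions.

We consider two electrons near the (1,1)-(2,0) boundary. A bias $V$ sets the detuning $\epsilon=\alpha V$ through an unknown lever arm $\alpha$. We make three assumptions:

- (i) The singlet or triplet character, $s={\rm S,T}$, is conserved during a shot.
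- (ii) The Hamiltonian is $H_0-\epsilon Q$, where $Q$ is the transferred charge. The mean sensor signal is $b(V)+G\langle Q\rangle$, with unknown gain $G$ and arbitrary background $b$.
- (iii) Each spin sector reaches thermal equilibrium.

The fit function of Refs. [5,12] rests on the same assumptions and also allows only two levels per sector. Here $H_0$ may contain any number of valleys and orbitals, any interactions, and any spin-independent coupling to an environment.

Let $q_s$ be the mean of $Q$ in sector $s$, let $F_s$ be the free energy per spin projection, and put $J=F_{\rm T}-F_{\rm S}$. Then (Supplemental Section I)

$$\frac{dJ}{d\epsilon}=q_{\rm S}-q_{\rm T}\equiv d(\epsilon).\tag{1}$$

The area between the singlet and triplet curves therefore depends only on $J$ at the ends of the sweep. Wherever excitations within each sector are frozen out, $J$ is the singlet-triplet gap. It equals the exchange energy in (1,1) and $\Delta_{\rm SB}$ deep in (2,0). Between the ends, the curves may be arbitrarily broadened or distorted.

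The measurement has four steps:

1. Prepare a state with singlet probability $p_+$, move to $V$, and record the sensor.
2. Repeat with a different singlet probability $p_-$, for example by first dephasing the spins.
3. Average the difference $D(V)$ of the two readings, sweeping from a bias $V_0$ in (1,1) to a bias $V_2$ deep in (2,0).
4. Measure the exchange frequencies $f_0$ and $f_1$ at $V_0$ and at a second bias $V_1$ in (1,1).

With preparation contrast $C=p_+-p_-$, Eq. (1) gives

$$D(V)=GC\,d=\frac{GC}{\alpha}\,\frac{dJ}{dV}.\tag{2}$$

The background has cancelled, and the remaining unknowns form a single prefactor. Integrating over the two intervals and dividing removes that prefactor:

$$\boxed{\;\Delta_{\rm SB}=hf_1+h(f_1-f_0)\,R,\qquad R=\frac{\int_{V_1}^{V_2}D\,dV}{\int_{V_0}^{V_1}D\,dV}.\;}\tag{3}$$

Equation (3) contains no lever arm, gain, contrast, temperature or tunnel coupling. Under (i)-(iii), its error is at most $2(1+|R|)k_BT\,x$. Here $x$ is the largest relative Boltzmann weight of excited states within a sector at the three biases $V_0,V_1,V_2$.

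The midpoint rule has no such guarantee, although Ref. [5] argues that it is insensitive to higher states. Consider a dot whose valley splitting sets $\Delta_{\rm SB}$, with valley-conserving tunnel coupling $t$. At low temperature its midpoints are separated by

$$\max\left(0,\;\Delta_{\rm SB}-t^2/\Delta_{\rm SB}\right)\tag{4}$$

(Supplemental Section II). For $\Delta_{\rm SB}<t$, both midpoints are true anticrossings, yet they coincide. For every other valley mixing angle, their separation still vanishes to first order in $\Delta_{\rm SB}$. The area is $\Delta_{\rm SB}$ in all these cases. Valleys are already known to bias one-electron tunnel-coupling fits [13]. Equation (4) need not affect the large splittings of Ref. [5], where a spin funnel gave $t\approx1~\mu$eV.

We next consider statistical errors. Let $\sigma$ be the single-shot noise in units of the full charge signal. With $N$ shots spread over a detuning window of length $L$, the change in $J$ has an unbiased area estimate with variance

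$${\rm Var}\le\frac{4\sigma^2L^2}{C^2N}+\frac{2L}{C^2N}\int d^{\,2}\,d\epsilon\tag{5}$$

(Supplemental Section III). The signal is linear in the splitting, so an unresolved splitting requires $N\propto\Delta_{\rm SB}^{-2}$. No choice of preparations and biases improves this exponent. As $\Delta_{\rm SB}\to0$, the constant in Eq. (5) is also the best possible for an estimator that is unbiased for every line shape in the window (Supplemental Section IV).

Reference [5] instead infers a small splitting from the excess width of a histogram, at a cost $N\propto\Delta_{\rm SB}^{-4}$. We find that no reanalysis can avoid this cost. Suppose the line shape is known, with maximum slope $\lambda$ and maximum curvature $\mu$, but its position is not. With one spin preparation and $\lambda\Delta_{\rm SB}\le\sigma$, any test that distinguishes $\Delta_{\rm SB}$ from zero with both error probabilities at most 5% needs

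$$N\ge\frac{42\,\sigma^4}{\Delta_{\rm SB}^4\left(\lambda^4+\mu^2\sigma^2/4\right)}.\tag{6}$$

The fourth power is characteristic of unlabeled mixtures and of Rayleigh's limit in imaging [14]. Modulating the preparation supplies the missing label.

For illustration, we take $t=40.5~\mu$eV and $\sigma=1/6.5$, both values quoted in Ref. [5], together with $C=1/2$. Detecting a $1~\mu$eV splitting with one preparation takes at least $1.5\times10^7$ shots. The area method takes about $1.6\times10^6$, or about $1.1\times10^5$ if the line shape is known, as Eq. (6) allows. The contrast must stay finite as $\Delta_{\rm SB}\to0$. This is achieved by preparing the singlet on a neighboring dot with a larger splitting.

We now apply Eq. (3) to a typical splitting of $100~\mu$eV, with $t=40~\mu$eV and the same $\sigma$ and $C$. Reference frequencies of 310 and 595 MHz then determine this 24 GHz splitting with a standard error of $1.0~\mu$eV in $4\times10^7$ shots. At the demonstrated rate of about $1~\mu$s per shot for this noise level [3], the integration time is 40 s, excluding preparation and settling.

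This 1% figure is statistical, and matching it in accuracy requires experimental checks. The sensor must be linear, the tunnel coupling must stay fixed along the sweep, and steps 3 and 4 must reach the same biases. Supplemental Section III gives the tolerances. The reference interval must also be free of sensor-induced heating, which matters because Ref. [5] observed unexplained broadening (Supplemental Section V). Finally, when valley excitations are thermally populated, the area measures a free energy rather than a gap (Supplemental Section VI).

In summary, the area between two sensor curves determines the spin-blockade energy without a model of the level structure. Two slow exchange frequencies fix its absolute scale, and its cost in shots has the optimal dependence on the splitting. The method uses only operations already present in the tune-up of an exchange-based qubit.

---

# Supplemental Material

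## I. Area Sum Rule

Let $\beta=1/k_BT$ and $Z_s={\rm Tr}_s\,e^{-\beta(H_0-\epsilon Q)}$. The trace runs over one spin projection of sector $s$ and may include the environment. We take $Q$ bounded and $Z_s$ finite. Duhamel's formula and cyclicity of the trace give

$$\frac{dZ_s}{d\epsilon}=\int_0^\beta{\rm Tr}_s\!\left[e^{-uH}Qe^{-(\beta-u)H}\right]du=\beta Z_sq_s.\tag{S1}$$

This holds whether or not $Q$ commutes with $H_0$. Since $F_s=-k_BT\ln Z_s$, we have $dF_s/d\epsilon=-q_s$, which proves Eq. (1).

The operator $Q$ does not act on spin, so singlet-triplet coherences do not affect the sensor. The two mean readings are $b+G[p_\pm q_{\rm S}+(1-p_\pm)q_{\rm T}]$, and their difference is Eq. (2). Writing $J_j=J(V_j)$, we obtain the exact relation

$$J_2=J_1+(J_1-J_0)R,\tag{S2}$$

provided $GC\ne0$ and $J_1\ne J_0$.

To relate $J$ to the spectrum, take the environment to be weakly coupled, so that sharp levels exist. Let $E_s$ be the lowest level in sector $s$, and let $x_s=\sum_{k\ge1}e^{-\beta(E_{s,k}-E_s)}$. Then

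$$J=E_{\rm T}-E_{\rm S}+k_BT\ln\frac{1+x_{\rm S}}{1+x_{\rm T}}.\tag{S3}$$

The last term has magnitude at most $k_BT\max_sx_s$. The gaps at $V_0,V_1,V_2$ are $hf_0$, $hf_1$ and $\Delta_{\rm SB}$. Substituting them into Eq. (S2) gives Eq. (3), with error at most $(|R|+|1+R|+1)k_BT\,x\le2(1+|R|)k_BT\,x$.

The result is the actual gap at $V_2$, including any residual level repulsion from (1,1). To bound that contribution, let $Q$ project onto (2,0) and let the tunneling block in sector $s$ have norm $\tau_s$. Suppose the lowest uncoupled (1,1) level lies $\gamma_s>0$ above the lowest uncoupled (2,0) level. Relative to the latter, a state with (1,1) amplitude $y$ has energy at least $\gamma_sy^2-2\tau_sy\ge-\tau_s^2/\gamma_s$. Both ground levels shift downward, so the gap differs from its zero-tunneling value by at most $\max_s\tau_s^2/\gamma_s$.

Quasistatic detuning noise does not alter Eq. (S2) if it is independent of the preparation. Equation (2) is linear, so it also holds for the noise averages of $D$ and $J$. The required mean frequency is the initial phase slope of the averaged exchange fringe.

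## II. Midpoints in a Two-Valley Fermi-Hubbard Model

Let the left dot have valley states $g$ and $e$ at energies $0$ and $\Delta$. Let the right dot have one accessible state $r$, and take the interaction to be valley independent. The lowest (2,0) singlet is $gg$ and the lowest (2,0) triplet is $ge$, so $\Delta_{\rm SB}=\Delta$.

As in standard treatments of valley mixing [15], $r$ tunnels with amplitude $t$ to one combination $u=g\cos\theta+e\sin\theta$. Call the orthogonal combination $w$. The only couplings between (1,1) and (2,0) are

$$S(ur)\overset{\sqrt2t}{\longleftrightarrow}S(uu),\qquad S(wr)\overset{t}{\longleftrightarrow}S(wu),\qquad T(wr)\overset{t}{\longleftrightarrow}T(wu).$$

The remaining terms are $-\epsilon Q+\Delta n_e$, where $n_e$ counts electrons in $e$. We take the equilibrium state as $T\to0$.

For $\theta=0$ the Hamiltonian splits into blocks of size at most two. The ground energies are

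$$E_{\rm S}=-\frac\epsilon2-\sqrt{\frac{\epsilon^2}4+2t^2},\qquad E_{\rm T}=\min\left(0,\;\Delta-\frac\epsilon2-\sqrt{\frac{\epsilon^2}4+t^2}\right).\tag{S4}$$

The singlet charge $q_{\rm S}=-dE_{\rm S}/d\epsilon$ equals $1/2$ at $\epsilon=0$. The triplet charge is zero below $\epsilon_*=\Delta-t^2/\Delta$. Above $\epsilon_*$ it equals $\frac12+\epsilon/(2\sqrt{\epsilon^2+4t^2})$. It therefore passes $1/2$ at $\max(0,\epsilon_*)$, which proves Eq. (4). Meanwhile $E_{\rm T}-E_{\rm S}$ runs from $0$ to $\Delta$, so the area is $\Delta$.

For general $\theta$, we treat $\Delta n_e$ as a perturbation. At $\Delta=0$ and near $\epsilon=0$, each sector has a nondegenerate ground state, with energy $E_s^0$ and charge $q_s^0$. The singlet lies in the first block above and the triplet in the third. In these states

$$\langle n_e\rangle_{\rm S}=\sin^2\theta+q_{\rm S}^0\sin^2\theta,\qquad\langle n_e\rangle_{\rm T}=\cos^2\theta+q_{\rm T}^0\sin^2\theta.$$

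Using $q_s^0=-dE_s^0/d\epsilon$, we find

$$E_s=E_s^0(\epsilon-\Delta\sin^2\theta)+c_s\Delta+O(\Delta^2/t),\tag{S5}$$

where $c_s$ is independent of $\epsilon$. A nondegenerate eigenvalue is jointly analytic in $\epsilon$ and $\Delta$, so Eq. (S5) may be differentiated. Each $q_s^0$ crosses $1/2$ at zero with nonzero slope. Both midpoints therefore lie at $\Delta\sin^2\theta+O(\Delta^2/t)$, and their separation is $O(\Delta^2/t)$.

## III. Frequency Calibration

**Variance of an area.** Divide a window of length $L$ into $M=N/2$ equal bins. Choose one detuning uniformly at random in each bin, and run both preparations there. Let $Y_{k\pm}$ be the readings divided by $G$. We assume independent shots, with zero-mean noise of variance at most $\sigma^2$ for each spin and bias. The noise need not be Gaussian. The estimate

$$\hat A=\frac{L}{MC}\sum_{k=1}^M(Y_{k+}-Y_{k-})\tag{S6}$$

has mean $A=\int d\,d\epsilon$, with no discretization bias.

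Without noise, each difference equals $0$ or $\pm d$. Its variance is therefore at most $2\sigma^2+\overline{d^2}$, where the bar denotes the bin average. The bin averages sum to $(M/L)\int d^2d\epsilon$, and adding the variances gives Eq. (5).

The factors $G$, $C$ and $\alpha$ only fix the units here, and they cancel in $\hat R=\hat A_2/\hat A_1$. Subscripts 1 and 2 denote the intervals $[V_0,V_1]$ and $[V_1,V_2]$. With errors $\delta_j=\hat A_j-A_j$,

$$\hat R-R=\frac{\delta_2-R\,\delta_1}{A_1+\delta_1}.\tag{S7}$$

Confidence bounds $|\delta_j|\le r_j$ with $r_1<|A_1|$ thus imply $|\hat R-R|\le(r_2+|R|r_1)/(|A_1|-r_1)$.

**Example.** Take two levels per sector, $\Delta=100~\mu$eV, $t=40~\mu$eV in both sectors, and $k_BT=8.6~\mu$eV. The gap is

$$J(\epsilon)=\frac\Delta2+\sqrt{\frac{\epsilon^2}4+t^2}-\sqrt{\frac{(\epsilon-\Delta)^2}4+t^2}.$$

We choose detunings of $-300$, $-200$ and $1100~\mu$eV, where $J=1.281$, $2.462$ and $99.86~\mu$eV. The smallest excitation energy at these points is $215~\mu{\rm eV}=25k_BT$, so $x$ is negligible. With $\sigma=1/6.5$, $C=1/2$ and $\int d^2d\epsilon\le A\max d$, Eq. (5) gives:

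| Interval | $L$ ($\mu$eV) | $A$ ($\mu$eV) | $\max d$ | $N$ | Standard error ($\mu$eV) |
|---|---|---|---|---|---|
| 1 | 100 | 1.181 | 0.019 | $3\times10^7$ | 0.0113 |
| 2 | 1300 | 97.4 | 0.53 | $1\times10^7$ | 0.34 |

Here $R=82.5$. To first order in $\delta_1/A_1$, Eq. (S7) gives a combined error of $\sqrt{0.34^2+0.93^2}=1.0~\mu$eV. Each 1 MHz of error in $f_1-f_0$ contributes a further $0.34~\mu$eV. Additional excited states with $x\le10^{-4}$ would contribute less than $0.15~\mu$eV.

**Systematic errors.** Sensor nonlinearity and bias-dependent spin relaxation multiply Eq. (2) by a factor $1+\rho(V)$. Any constant factor cancels. Suppose $J$ is monotonic and $|\rho|\le\rho_0<1$. Each area then changes by a factor in $[1-\rho_0,1+\rho_0]$, so

$$|\delta R/R|\le\frac{2\rho_0}{1-\rho_0}.\tag{S8}$$

Measured exchange curves can depart from the fixed-coupling, two-level form [9,16]. Departures caused by additional levels are covered by Eq. (1). A tunnel coupling that varies along the sweep violates assumption (ii) and must be compensated with the barrier gate.

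To estimate that tolerance, put $\kappa=d\ln t/d\epsilon$. In the reference interval $J\propto t^2$ to leading order, so $dJ/d\epsilon\simeq d+2\kappa J$. The fractional calibration error is about $2\kappa\int J\,d\epsilon/A_1$. In the example this is $\kappa\times0.3$ meV, so 1% accuracy requires $t$ to vary by less than about 3% per meV.

A detuning offset $\delta\epsilon$ between steps 3 and 4 changes $h(f_1-f_0)$ by $[d(V_1)-d(V_0)]\,\delta\epsilon$ to first order. In the example this is 1% per $\mu$eV. The two steps should therefore be interleaved and use settled waveforms.

## IV. Limits on Resolving Small $\Delta_{\rm SB}$

For the lower bounds we use the Gaussian readout model of Ref. [5]. A shot returns $g(\epsilon-X)$ plus noise of variance $\sigma^2$. The position $X$ is $X_{\rm S}$ or $X_{\rm T}=X_{\rm S}+\Delta$, according to the spin. The line shape $g$ is known, with $|g'|\le\lambda$ and $|g''|\le\mu$, and $X_{\rm S}$ is unknown. The settings for each shot may depend on all earlier results.

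We use the standard two-point argument [17], with the null hypothesis $X_{\rm S}=X_{\rm T}=0$. Suppose a test has both error probabilities at most 5%. By data processing, the relative entropy between the two distributions of full records is at least $0.9\ln19>2.64$. By the chain rule, it is at most $NK$, where $K$ bounds the single-shot relative entropy over all settings. Hence $N\ge2.64/K$.

**One preparation.** For singlet probability $p$, choose $X_{\rm S}=-(1-p)\Delta$ and $X_{\rm T}=p\Delta$. Then $\langle X\rangle=0$ and $\langle X^2\rangle=v\le\Delta^2/4$. Put $U=[g(\epsilon-X)-g(\epsilon)]/\sigma$. Taylor's theorem gives

$$|\langle U\rangle|\le\frac{\mu v}{2\sigma},\qquad\langle U^2\rangle\le\frac{\lambda^2v}{\sigma^2}.$$

A Gaussian integral gives the $\chi^2$ divergence from the null distribution as $\langle e^{UU'}\rangle-1$, where $U'$ is an independent copy of $U$. For $\lambda\Delta\le\sigma$ we have $|UU'|\le1$, and $e^z\le1+z+z^2$ on this range. Relative entropy is at most $\chi^2$, and

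$$\chi^2\le\langle U\rangle^2+\langle U^2\rangle^2\le\frac{\Delta^4}{16\sigma^4}\left(\lambda^4+\frac{\mu^2\sigma^2}4\right).\tag{S9}$$

Taking the right side as $K$ proves Eq. (6).

**Arbitrary preparations.** Choose $X_{\rm S}=-\Delta/2$ and $X_{\rm T}=\Delta/2$. Either spin shifts the mean reading by at most $\lambda\Delta/2$. By convexity of relative entropy, we may take $K=\lambda^2\Delta^2/8\sigma^2$. Every protocol in this model therefore needs

$$N\ge21\,(\sigma/\lambda\Delta)^2.\tag{S10}$$

Equation (5) and Chebyshev's inequality show that the area method attains this exponent. The bound concerns charge-transition data, and does not apply to coherent phase measurements such as Ref. [9].

**Optimal constant.** For two preparations, put $\bar p=(p_++p_-)/2$. Consider the family $X_{\rm S}=-(1-\bar p)\Delta$, $X_{\rm T}=\bar p\Delta$. The mean of $X$ in preparation $\pm$ is $\mp C\Delta/2$.

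At $\Delta=0$, the derivative of the log-likelihood of a reading $Y$ is $\pm Cg'(\epsilon)[Y-g(\epsilon)]/2\sigma^2$. Its variance is at most $C^2\lambda^2/4\sigma^2$. Each such term has zero mean given the earlier shots, so the variances add even for adaptive protocols. The Cramér-Rao inequality then gives, for any unbiased estimator,

$${\rm Var}\,\hat\Delta\,\big|_{\Delta=0}\ge\frac{4\sigma^2}{C^2\lambda^2N}.\tag{S11}$$

If $g$ is known, taking all shots at its steepest point attains this value as $\Delta\to0$.

Now suppose the estimator must be unbiased for every smooth $g$ that rises from 0 to 1 inside the window. A nearly uniform rise has $\lambda$ arbitrarily close to $1/L$. The worst-case variance is therefore at least $4\sigma^2L^2/C^2N$, which equals Eq. (5) at $\Delta=0$.

**Numerical values.** For $g=\frac12+\epsilon/(2\sqrt{\epsilon^2+4t^2})$ we have $\lambda=1/4t$ and $\mu=1.72\lambda^2$. The parameters in the main text give $\sigma/\lambda=24.9~\mu$eV, so Eq. (6) gives $N>1.5\times10^7$ at $\Delta=1~\mu$eV.

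For two preparations, the normal approximation requires a signal of 3.29 standard errors. A $600~\mu$eV window contains 96.5% of the area, and Eq. (5) gives $N\approx1.6\times10^6$. The steepest-point measurement gives $N\approx1.1\times10^5$.

## V. Departures from Equilibrium

**Slow charge relaxation.** Errors from incomplete relaxation can be bounded by sweeping in both directions, as in free-energy calculations [18]. Start each sector in equilibrium with its environment at one end of $[\epsilon_a,\epsilon_b]$. Then record its mean charge while sweeping at any speed.

Unitary evolution of the electrons and environment preserves entropy. The Gibbs variational principle then shows that the mean work, $-\int q_s\,d\epsilon$ along the path, is at least the change in $F_s$. Applied in both directions, this gives

$$\int_{\epsilon_a}^{\epsilon_b}q_s^{\rightarrow}d\epsilon\le F_s(\epsilon_a)-F_s(\epsilon_b)\le\int_{\epsilon_a}^{\epsilon_b}q_s^{\leftarrow}d\epsilon.$$

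Let $B_\pm$ be the area under the mean charge curve of preparation $\pm$. Weighting by the spin probabilities and subtracting gives

$$B_+^{\rightarrow}-B_-^{\leftarrow}\le C\,[J(\epsilon_b)-J(\epsilon_a)]\le B_+^{\leftarrow}-B_-^{\rightarrow}.\tag{S12}$$

The sensor background cancels in both bounds. Their separation is the sum of the two measured hysteresis-loop areas.

**Sensor backaction.** Suppose each sector has two levels, with an anticrossing at $\epsilon_s$ and a unique steady state. Suppose also that exchanging the two charge states maps the master equation at $\epsilon_s+z$ to that at $\epsilon_s-z$. The charge-dephasing model of Ref. [5] has this symmetry at any dephasing strength.

It follows that $q_s(\epsilon_s+z)+q_s(\epsilon_s-z)=1$. The ground-state charge obeys the same relation, so the excess charge $e_s$ above its ground-state value is odd about $\epsilon_s$. The part of the window symmetric about $\epsilon_s$ contributes nothing to its integral. Hence

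$$\left|\int_{\epsilon_a}^{\epsilon_b}e_s\,d\epsilon\right|\le|\epsilon_a+\epsilon_b-2\epsilon_s|\,\sup_{|z|\ge z_s}|e_s(\epsilon_s+z)|,\tag{S13}$$

where $z_s$ is the distance from $\epsilon_s$ to the nearer edge. Heating confined to the neighborhood of the anticrossings thus leaves Eq. (3) unchanged, even for unequal singlet and triplet couplings.

Heating in the reference interval does not cancel. To lowest order, a sensor biased at $V_{\rm sd}$ cannot drive excitations much above $eV_{\rm sd}$ [19], so the charge gap in that interval should exceed this energy. One should also verify that $R$ is independent of the sensor drive. If heating persists there, the frequency calibration fails. The total area can then still be used, subject to Eq. (S13), with separately measured $\alpha$, $G$ and $C$.

## VI. Thermally Populated Valleys

Consider the isolated (2,0) dot with valley splitting $E_v$, valley-independent interactions and no valley-orbit mixing. Let $O_\pm$ be the partition functions of the symmetric and antisymmetric orbital states, and define $\Delta_{\rm orb}=k_BT\ln(O_+/O_-)$. With $y=e^{-\beta E_v}$, the corresponding valley sums are $W_+=1+y+y^2$ and $W_-=y$.

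Antisymmetry requires $Z_{\rm S}=O_+W_++O_-W_-$ and $Z_{\rm T}=O_+W_-+O_-W_+$. This extends the leading-order state counting of Ref. [3]. Both $Z_{\rm S}-Z_{\rm T}$ and $Z_{\rm S}+Z_{\rm T}$ factorize, and their ratio gives

$$\tanh\frac{\beta J}2=\frac{\cosh\beta E_v}{1+\cosh\beta E_v}\,\tanh\frac{\beta\Delta_{\rm orb}}2.\tag{S14}$$

For $E_v-\Delta_{\rm orb}\gg k_BT$, as in the devices of Ref. [2], this gives $J\simeq\Delta_{\rm orb}$ even when $\Delta_{\rm orb}\ll k_BT$. The linear sensitivity of Section IV then extends below the thermal linewidth.

For $\Delta_{\rm orb}-E_v\gg k_BT$, it gives $J\simeq k_BT\ln(1+2\cosh\beta E_v)$. This approaches $E_v$ at low temperature. For $E_v\ll k_BT$ it becomes $k_BT\ln3+E_v^2/3k_BT$. The improved scaling therefore does not extend to valley splittings far below $k_BT$, where the equilibrium area is only quadratic in $E_v$.

---

## References

1. G. Burkard, T. D. Ladd, A. Pan, J. M. Nichol, and J. R. Petta, Rev. Mod. Phys. **95**, 025003 (2023).
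2. HRL Quantum Team and collaborators, "A digitally controlled silicon quantum processing unit," arXiv:2604.16216.
3. J. Z. Blumoff *et al.*, PRX Quantum **3**, 010352 (2022).
4. A. C. Johnson *et al.*, Phys. Rev. B **72**, 165308 (2005); J. R. Petta *et al.*, Phys. Rev. B **72**, 161301 (2005).
5. A. M. Jones *et al.*, "Spin-Blockade Spectroscopy of Si/SiGe Quantum Dots," Phys. Rev. Applied **12**, 014026 (2019); arXiv:1809.08320.
6. E. H. Chen *et al.*, Phys. Rev. Applied **15**, 044033 (2021).
7. H. M. Yoo, T. M. Janda, C. Nasseraddin, and J. R. Petta, arXiv:2604.00232.
8. M. G. Borselli *et al.*, Appl. Phys. Lett. **98**, 123118 (2011).
9. O. E. Dial *et al.*, Phys. Rev. Lett. **110**, 146804 (2013).
10. J. G. Kirkwood, J. Chem. Phys. **3**, 300 (1935); R. P. Feynman, Phys. Rev. **56**, 340 (1939).
11. N. Hartman *et al.*, Nat. Phys. **14**, 1083 (2018); U. Kim *et al.*, arXiv:2609.17818.
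12. L. DiCarlo *et al.*, Phys. Rev. Lett. **92**, 226801 (2004).
13. X. Zhao and X. Hu, arXiv:2103.06409.
14. J. Chen, Ann. Statist. **23**, 221 (1995); M. Tsang, R. Nair, and X.-M. Lu, Phys. Rev. X **6**, 031033 (2016).
15. D. Culcer, X. Hu, and S. Das Sarma, Phys. Rev. B **82**, 205315 (2010).
16. A. Willmes *et al.*, arXiv:2511.23277.
17. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.
18. W. P. Reinhardt and J. E. Hunter III, J. Chem. Phys. **97**, 1599 (1992); C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
19. R. Aguado and L. P. Kouwenhoven, Phys. Rev. Lett. **84**, 1986 (2000).
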